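\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rek}[thm]{Remark}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\rr}[1]{\mathrm{#1}}
\newcommand{\cc}[1]{\mathcal{#1}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Sp}{\mathrm{sp}}
\newcommand{\add}{\mathrm{sum}}
\newcommand{\Hmid}{\mathrm{H}^1_{\mathrm{mid}}}

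\begin{document}
\title{Hodge numbers of moments of exponential sums over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Qin gave formulas for the Hodge numbers of the motives attached to the $k$-th symmetric power moments of Kloosterman sums in $n$ variables when $n=2$ or $\gcd(k,n+1)=1$, and for Airy moments under a similar condition. We prove a formula for the irregular Hodge numbers of all moments of any pure family of exponential sums over any curve. It is a Hodge-theoretic Grothendieck--Ogg--Shafarevich formula, built from local data that commute with tensor operations. It implies that the generating series of the Hodge numbers of symmetric power moments is always rational, and we show that this fails over surfaces. We make the formula explicit for all non-resonant confluent hypergeometric sums and for the Airy sums of an arbitrary polynomial.
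\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}
Given a nontrivial additive character $\psi$ and multiplicative characters $\chi_i,\rho_j$ of $\bb F_q$, the hypergeometric sums of Katz \cite{Katz} are
\[
\Hyp(a;q)=\sum_{x_1\cdots x_n=a\,y_1\cdots y_m}\ \prod_i\chi_i(x_i)\prod_j\rho_j^{-1}(y_j)\ \psi\Bigl(\sum_i x_i-\sum_j y_j\Bigr),\qquad a\in\bb F_q^\times .
\]
For $m=0$ and trivial $\chi_i$ they are Kloosterman sums. Up to sign, they are the Frobenius traces of a pure sheaf on a curve. The \emph{moments} of such a sheaf are the sums, over the points of the curve, of the traces on its symmetric powers or on other Schur functors. Their essential part is carried by the middle cohomology. In characteristic zero, its counterpart is an exponential Hodge structure in the sense of Kontsevich and Soibelman \cite{KS}, whose Hodge numbers are indexed by $\bb Q$.

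Fres\'an, Sabbah and Yu \cite{FSY} constructed motives $\rr M^k_{n+1}(\Kl)$ for the moments of Kloosterman sums in $n$ variables. They computed the Hodge numbers for $n=1$ and deduced functional equations for the $L$-functions. Sabbah and Yu \cite{SY23} computed the Hodge numbers of the moments of the Airy connection of rank two. Qin \cite[Thm.\,1.2 and 1.4]{Qin} gave formulas for $\rr M^k_{n+1}(\Kl)$ when $n=2$ or $\gcd(k,n+1)=1$, and for the Airy moments of $x^{n+1}$ when $\gcd(k,n)=1$. In the coprime cases, the Hodge numbers are expressed as coefficients of a rational function in two variables.

There is related work on quadratic twists in rank two \cite{LTY} and on lower bounds for Newton polygons \cite{HS}. The Hodge numbers of the \emph{fibers} of hypergeometric connections are known by \cite{Fed,SY19,QX}.

\subsection{Main theorem}
Let $C$ be a smooth projective connected complex curve of genus $g$, let $D\subset C$ be finite and nonempty, and put $U=C\setminus D$. A \emph{family} $V$ on $U$ (Definition~\ref{def:family}) is the Hodge-theoretic counterpart of a lisse sheaf of exponential sums. It has an underlying connection $V_{\rr{dR}}$, and its fibers $V_u$ and its cohomology groups are exponential mixed Hodge structures. After shrinking $U$, any morphism $X\to U$ and any regular function $f$ on $X$ give families with fibers $\rr H^i_{\rr c}(X_u,f)$. Their weight-graded pieces are pure families.

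For an exponential mixed Hodge structure $H$, we write $h(H)=\sum_p\dim\gr_F^pH_{\rr{dR}}\,t^p\in\bb Z[t^{\bb Q}]$. We put $\chi_c(U,V)=\sum_i(-1)^ih(\rr H^i_{\rr c}(U,V))$. We attach the following finite data to $V$.
\begin{itemize}
\item The Hodge polynomial $P(V)=h(V_u)$ of a fiber.
\item A polynomial $\delta(V)\in\bb Q[t^{\bb Q}]$. It records the parabolic degrees of the Hodge bundles obtained when $f$ is scaled to zero, and it vanishes if $U$ is $\bb A^1$ or $\bb G_m$.
\item For each $x\in D$, with a fixed local coordinate $z$, a finite set $S_x\subset\bb Q_{>0}$ containing every $s>0$ such that $z^{-s}$ occurs in the Puiseux expansion of a critical value.
\item For each $\sigma\in\bb Q_{\ge0}\setminus S_x$, a \emph{local model} $R_{x,\sigma}=R_{x,\sigma}(V)$. This is a $\bb Q$-graded semisimple connection $\bigoplus_pR^p$ over $\bb C((z))$, of the same rank as $V$. It describes the limit at $x$ of the family attached to $z^\sigma f$.
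\end{itemize}
The local model depends only on the component of $[0,\infty)\setminus S_x$ containing $\sigma$, so $R_{x,s\pm}$ and $R_{x,\infty}$ make sense. The model $R_{x,0}$ has a second grading, by weights, and $W_jR_{x,0}$ denotes its part of weight $\le j$. For a graded connection $R$ and $a\in\bb Q$, we set
\[
R[a]=\sum_p t^p\cdot\bigl(\text{multiplicity of }(\bb C((z)),\rr d+a\,\rr dz/z)\text{ in }R^p\bigr).
\]

\begin{thm}\label{thm:main}
Let $V$ be a family on $U$.
\begin{enumerate}
\item We have
\[
\chi_c(U,V)=\bigl((1-g)(1+t)-|D|\,t\bigr)P(V)+(1-t)\Bigl(\delta(V)-\sum_{x\in D}\Lambda_x\Bigr),
\]
where
\[
\Lambda_x=\sum_{0<a\le1}\Bigl(a\,R_{x,\infty}[a]+\sum_{s\in S_x}\frac{t^{a/s}}{1-t^{1/s}}\bigl(R_{x,s+}[a]-R_{x,s-}[a]\bigr)\Bigr).
\]
\item If $V$ is pure of weight $w$, then $\Hmid(U,V)$ is pure of weight $w+1$ and
\[
h\bigl(\Hmid(U,V)\bigr)=-\chi_c(U,V)+(1+t)\,h\bigl(\rr H^0(U,V)\bigr)-\sum_{x\in D}\bigl(W_wR_{x,0}[0]-t\,W_{w-2}R_{x,0}[0]\bigr).
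\]
\item The local models commute with tensor products and Schur functors $\bb S_\lambda$, and the set $S_x$ can be taken to be the same for all $\bb S_\lambda V$. The map $P+\varepsilon\delta$, where $\varepsilon^2=0$, is multiplicative. If $V$ has rank $r$ and $(P+\varepsilon\delta)(V)=\sum_{j=1}^r(1+\varepsilon\mu_j)t^{p_j}$, then $(P+\varepsilon\delta)(\bb S_\lambda V)$ is the Schur polynomial $s_\lambda$ evaluated at these $r$ terms.
\item If $V$ is pure, then $\sum_{k\ge0}h\bigl(\Hmid(U,\Sym^kV)\bigr)T^k$ belongs to $\bb Q(t^{1/N},T)$ for some $N$.
\end{enumerate}
\end{thm}

Thus the data of $V$, computed once, give the Hodge numbers of all its moments. No coprimality, non-degeneracy or homogeneity is assumed. At $t=1$, the term $(1-t)\Lambda_x$ becomes the irregularity of $R_{x,0}$, and the first formula takes the shape of the Grothendieck--Ogg--Shafarevich formula. The last assertion is false over surfaces, by Proposition~\ref{prop:surface}.

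We compute the data in two cases. Let $n>m\ge0$, $d=n-m$ and $w=n+m-1$. Let $\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_m$ be rational numbers with $\alpha_i-\beta_j\notin\bb Z$. The corresponding hypergeometric family $\Hyp$ on $\bb G_m$ has rank $n$ and weight $w$. With $\{\cdot\}\in[0,1)$ denoting the fractional part, put
\[
\epsilon(\gamma)=\sum_i\{\gamma-\alpha_i\}+\sum_j\{\beta_j-\gamma\},\qquad
\kappa=\sum_i\alpha_i-\sum_j\beta_j-\frac{d-1}2,\qquad
\bar p=\frac{n-1}2+\frac1n\sum_{i,j}\{\beta_j-\alpha_i\}.
\]
If $\alpha_i$ is the $l$-th of the $\mu$ parameters $\alpha$ in its class modulo $\bb Z$, let
\[
\mathbf a_i=\bigl(\epsilon(\alpha_i)+l-1,\ 2l-1-\mu,\ \alpha_i\bigr).
\]
Define $\mathbf b_j$ from the parameters $\beta$ in the same way. Let $\cc Z(r,d)$ be the set of orbits of the cyclic shift on
\[
\Bigl\{I\in\bb N^d\ \Big|\ |I|=r,\ \sum_lI_l\zeta_d^l=0\Bigr\},\qquad\zeta_d=e^{2\pi i/d}.
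\]
We form two multisets of triples $(p,\ell,\gamma)$:
\begin{align*}
\cc A_k&=\Bigl\{\sum_iI_i\mathbf a_i\ \Big|\ I\in\bb N^n,\ |I|=k\Bigr\},\\
\cc B_k&=\Bigl\{\sum_jJ_j\mathbf b_j+\Bigl(\frac{rw}2,\,0,\,\frac{r\kappa}d+\frac l{|O|}\Bigr)\ \Big|\ J\in\bb N^m,\ r=k-|J|\ge0,\ O\in\cc Z(r,d),\ 0\le l<|O|\Bigr\}.
\end{align*}

\begin{thm}\label{thm:hyp}
For every $k\ge1$, the Hodge polynomial of $\Hmid(\bb G_m,\Sym^k\Hyp)$ is
\[
\frac{1-t}{1-t^d}\Bigl(\sum_{\cc A_k}t^{p+d\{-\gamma\}}-\sum_{\cc B_k}t^{p+d-d\{\gamma\}}\Bigr)
-\sum_{\substack{\cc A_k\sqcup\cc B_k\\ \gamma\in\bb Z}}t^p\bigl(\mathbf 1_{\ell\le0}-t\,\mathbf 1_{\ell\le-2}\bigr)+b_0\,(1+t)\,t^{k\bar p},
\]
where $b_0=\dim\rr H^0_{\rr{dR}}(\bb G_m,\Sym^k\Hyp_{\rr{dR}})$.
\end{thm}

The Kloosterman motives are the case in which $m=0$ and all the parameters vanish.

\begin{cor}\label{cor:Kl}
Let $n,k\ge1$, and let $\nu$ be the number of orbits in $\cc Z(k,n+1)$ whose stabilizer has order dividing $\lfloor nk/2\rfloor$. For $p\le\frac{nk+1}2$, the Hodge number $h^{p,nk+1-p}=h^{nk+1-p,p}$ of $\rr M^k_{n+1}(\Kl)$ is the coefficient of $t^pT^k$ in
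\[
\frac{(1-t)\,t^{n+1}}{(1-t^{n+1})(1-T)(1-tT)\cdots(1-t^nT)},
\]
decreased by $\nu$ if $p=\lceil nk/2\rceil$.
\end{cor}

Next, let $f$ be any polynomial of degree $n+1\ge3$, and let $\Ai_f$ be the family on $\bb A^1$ attached to $f(x)-zx$. The corresponding sums are studied in \cite{HR}. Let $\varphi\in v\,\bb C[v]$ be the polar part at $z=v^n=\infty$ of one of the critical values. For an orbit $O$ of the cyclic shift on $\{I\in\bb N^n\mid|I|=k\}$, let $e_O$ be the degree of $\sum_lI_l\varphi(\zeta_n^lv)$, or $0$ if this sum vanishes. Put $u_O=n/|O|$. Let $c_O$ be $1$ if $k(n-1)/u_O$ is even and $\frac12$ otherwise, and set
\[
\lambda_O(e)=\frac{(1-t)\,t^{c_Ou_O/e}}{1-t^{u_O/e}}\quad(e>0),\qquad\lambda_O(0)=-\lfloor c_O\rfloor .
\]

\begin{thm}\label{thm:Ai}
For every $k\ge1$, the Hodge polynomial of $\Hmid(\bb A^1,\Sym^k\Ai_f)$ is
\[
\frac{t_1^{\,n+k}(1-t_1)}{1-t_1^n}\prod_{j=1}^k\frac{1-t_1^{\,n-1+j}}{1-t_1^{\,j}}
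+t^{k/2}\Bigl(b_0\,(1+t)+\sum_O\bigl(\lambda_O(e_O)-\lambda_O(n+1)\bigr)\Bigr),
\]
where $t_1=t^{1/(n+1)}$ and $b_0=\dim\rr H^0_{\rr{dR}}(\bb A^1,\Sym^k\Ai_{f,\rr{dR}})$.
\end{thm}

\begin{rek}
The formulas of \cite{Qin} are recovered when there is no vanishing sum of roots of unity, and for $\Kl_3$. In the arXiv version of \cite{Qin}, the absence of vanishing sums is deduced from $\gcd(k,n+1)=1$. This is valid if $n+1$ is a prime power, but not in general. For $(n+1,k)=(6,5)$ we have $\nu=1$, so that $h^{13,13}$ is $1$ and not $2$.

For $\rr M^4_4(\Kl)$, the corollary gives $t^4+t^9$, in agreement with the modular form of weight $6$ found in \cite{QinL}. For $\alpha=(0,0,0)$, $\beta=(\frac12,\frac12)$ and $k=3$, Theorem~\ref{thm:hyp} gives $t^4+t^6+t^7+t^9$.
\end{rek}

\subsection{Sketch of the proof}
A family is a mixed Hodge module on the surface $U\times\bb A^1_\theta$, and we work on this surface throughout. We use neither bases of de Rham cohomology nor Newton polytopes.
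\begin{itemize}
\item By the stationary phase formula of Sabbah--Yu and Qin--Zhang \cite{SY19,QZ}, the polynomial $\chi_c(U,V)$ is determined by the nearby cycles along $\theta=\infty$. We compute them on a toric blow-up, in the spirit of \cite{GLM}. One term comes from $U$, and one from a copy of $\bb G_m$ for each slope $s$.
\item The term of slope $s$ is not compatible with tensor products. We join it by a path of Kummer twists to the analogous term for the nearby cycles along $z=0$. The jumps along this path are local, by Riemann--Roch. Summing over all parallel paths and using periodicity produces the denominator $1-t^{1/s}$. The effect of rank one twists on Hodge degrees was studied in \cite{DS}, and Kummer convolution is used for Airy moments in \cite{SY23}.
\item The combination that remains is computed by rescaled nearby cycles, and we prove that these form a tensor functor. For $\sigma=0$, the construction is a Hodge-theoretic version of Deligne's irregular nearby cycles \cite{DMR} and of Roucairol's description of formal types \cite{Rou}.
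\item For hypergeometric families, we obtain the local models by applying the formula to Kummer twists of the family itself, whose cohomology is a product of Gauss sums.
\end{itemize}

\subsection{Organization of the paper}
Section~\ref{sec:families} states the results that we use and defines families. Section~\ref{sec:local} constructs the local models and $\delta$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:euler}, and the explicit formulas in Section~\ref{sec:calc}.

\section{Exponential mixed Hodge structures in families}\label{sec:families}

\subsection{Notation for mixed Hodge modules}
We use Saito's algebraic mixed Hodge modules \cite{Sai90}, with coefficients extended to $\overline{\bb Q}\subset\bb C$. An object is a mixed Hodge module with an action of a number field contained in $\overline{\bb Q}$. Its Hodge numbers are those of the summand on which this field acts through its inclusion in $\bb C$.

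We write $\cc H^i$ for perverse cohomology, $K(X)$ for the Grothendieck group, and $\bb L$ for the class of $\overline{\bb Q}(-1)$. For $M\in K(X)$, the Hodge polynomial of $\rr R\Gamma_{\rr c}(X,M)$ is denoted by $\chi_c(X,M)$. For an invertible function $f$ and $a\in\bb Q$, let $\cc K(f^a)$ be the variation of type $(0,0)$ with connection $\rr d+a\,\rr df/f$. We abbreviate $\cc K(f^a)\otimes M$ to $f^aM$.

Let $f$ be a regular function, and let $i$ and $j$ be the inclusions of its zero set and of the complement. We write $\rr R\psi$ for the topological nearby cycles and $\psi_f$ for the \emph{unipotent} nearby cycles, normalized so that $\psi_f[-1]$ is exact. We use the following facts, in which $M$ is a mixed Hodge module on $\{f\ne0\}$.
\begin{enumerate}
\item[(N1)] The kernel and cokernel of $\rr N\colon\psi_fM[-1]\to\psi_fM(-1)[-1]$ are $\cc H^{-1}i^*j_*M$ and $\cc H^0i^*j_*M$. If $M$ is pure of weight $w+1$, the weight filtration of $\psi_fM[-1]$ is the monodromy filtration centered at $w$ \cite{Sai90}.
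\item[(N2)] Let $\Log_r$ be the unipotent variation of polynomials of degree $\le r$ in $\log f$. For $r\gg0$, we have $\psi_fM[-1]=\cc H^{-1}i^*j_*(M\otimes\Log_r)$; see \cite{Bei} and \cite[\S1]{SaiExt}.
\item[(N3)] For constructible complexes on two varieties over a disc, the K\"unneth morphism from $\rr R\psi F\boxtimes\rr R\psi F'$ to the nearby cycles of their external product over the disc is an isomorphism; see \cite[Thm.\,4.7]{Ill} and \cite[\S5.1]{BB}.
\end{enumerate}
By (N1), we have $(1-\bb L)[\psi_fM]=[i^*j_*M]$. Multiplication by $1-\bb L$ is injective on Grothendieck groups, as one sees on the part of lowest weight. So the class of $\psi_fM$ depends only on the zero set $E$ of $f$, and we also denote it by $\psi_EM$. It commutes with proper direct images.

\begin{lem}\label{lem:NC}
Let $E,E'$ be smooth divisors in a smooth variety, meeting transversally along $Q$. Let $M$ be a complex on the complement of $E\cup E'$ that is lisse near $Q$. The following hold in $K(Q)$.
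\begin{enumerate}
\item We have $\psi_Q\psi_EM=\psi_Q\psi_{E'}M$. Denote this class by $A$.
\item If $f$ has zero set $E\cup E'$, then $(\psi_fM)|_Q=(1-\bb L)A$.
\item If $f$ has zero set $E$ and $M$ is extended by zero across $E'$, then $(\psi_fM)|_Q=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $j$ be the inclusion of the complement of $E\cup E'$, and let $j'\colon E\setminus Q\to E$. The adjunction morphism $(j_*M)|_E\to j'_*((j_*M)|_{E\setminus Q})$ is an isomorphism. This can be checked on the underlying sheaves, where it is clear for a local system on a product of discs and punctured discs. Hence $(1-\bb L)^2\psi_Q\psi_EM=(j_*M)|_Q$, which gives the first two assertions. The same product structure shows that the extension by zero across $E'$ commutes with the direct image across $E$, which gives the third.
\end{proof}

\subsection{Variations of Hodge structure on curves}
Let $L$ be a polarizable variation on $U$, and let $\cc L$ be its extension to $C$ with residues in $(0,1]$. The Hodge filtration extends to $\cc L$ by subbundles \cite{Sch}. Let $P(L)$ be the Hodge polynomial of a fiber, and put
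\[
\nu_{x,a}(L)=h(\psi_z(z^{-a}L)),\qquad
\delta(L)=\sum_p\deg(\gr_F^p\cc L)\,t^p+\sum_{x\in D}\sum_{0<a\le1}a\,\nu_{x,a}(L).
\]
Then $\sum_{0<a\le1}\nu_{x,a}(L)=P(L)$, and the coefficients of $\delta(L)$ are the parabolic degrees of the Hodge bundles. Equivalently, they are the degrees of the canonical extensions on a cover where the local monodromies are unipotent, divided by the degree of the cover. These canonical extensions commute with tensor operations.

The filtered complex $\cc L\to\Omega^1_C(\log D)\otimes\cc L$ computes $\rr R\Gamma_{\rr c}(U,L)$ with its Hodge filtration; see \cite{Zuc} and \cite[3.11]{Sai90}. Riemann--Roch therefore gives
\begin{equation}\label{eq:RR}
\chi_c(U,L)=\bigl((1-g)(1+t)-|D|\,t\bigr)P(L)+(1-t)\Bigl(\delta(L)-\sum_{x\in D}\sum_{0<a\le1}a\,\nu_{x,a}(L)\Bigr).
\end{equation}

We also use that a simple polarizable variation on $X\times\bb G_{m,\theta}$, with $X$ smooth, has the form $L\boxtimes\cc K(\theta^b)$. Indeed, the monodromy around $\bb G_m$ is central, semisimple and quasi-unipotent, and the theorem of the fixed part applies to a suitable Kummer twist.

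\subsection{Preliminaries on exponential mixed Hodge structures}
The Tannakian category $\rr{EMHS}$ of \cite[\S4]{KS} is equivalent to the quotient of $\rr{MHM}(\bb A^1_\theta)$ by the constant modules, and we regard it as this quotient. The tensor product is induced by $H\star H'=\add_!(H\boxtimes H')$. The rank of $H$ is the total dimension of its vanishing cycles. We call $H$ \emph{monodromic} if it is lisse on $\bb G_m$. A simple monodromic object is a Hodge structure $H_0$ placed at $0$, or is $H_0\otimes\cc K(\theta^b)[1]$ with $b\notin\bb Z$.

The de Rham fiber $H_{\rr{dR}}=\rr H^1_{\rr{dR}}(\bb A^1,H\otimes\cc E^\theta)$ has a weight filtration and an irregular Hodge filtration. For a classical Hodge structure, the latter is the usual Hodge filtration. The functor
\[
\omega(H)=\gr_F\gr^WH_{\rr{dR}}
\]
is an exact tensor functor to bigraded vector spaces. This is \cite[Prop.\,A.10]{FSY} and \cite[Thm.\,3.39]{Sab18}; see also \cite[\S4]{SY23}.

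Put $y=1/\theta$. If $\rr R\Gamma(\bb A^1,H)=0$, the stationary phase formula (\cite[(7)]{SY19}, \cite[Prop.\,3.0.1]{QZ}) states that $h(H)=\sum_{0\le b<1}t^bh(\psi_y(y^{-b}H)[-1])$. It follows that, for every $H\in K(\bb A^1)$,
\begin{equation}\label{eq:sp}
h(H)=\chi_c(\bb A^1,H)-\sum_{0<b\le1}t^b\,h\bigl(\psi_y(y^{-b}H)\bigr).
\end{equation}
Indeed, both sides vanish on constant modules, and $\chi_c(\bb A^1,H)=-(1-t)h(\psi_yH)$ when $\rr R\Gamma(\bb A^1,H)=0$.

\subsection{Families}
Let $\pr_U$ and $\pr_\theta$ be the projections of $U\times\bb A^1_\theta$. The following objects are the lisse exponential mixed Hodge modules on $U$; compare \cite[\S11.4]{Moc}.

\begin{defn}\label{def:family}
A \emph{family} on $U$ is a complex $V$ on $U\times\bb A^1$ such that $V[1]$ is a mixed Hodge module and
\begin{enumerate}
\item[(a)] $V$ is lisse outside a closed curve $\Sigma$ that is finite over $U$;
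\item[(b)] $V$ has no vanishing cycles along any fiber $\{u\}\times\bb A^1$.
\end{enumerate}
We refer to the branches of $\Sigma$ as the \emph{critical values} of $V$.
\end{defn}

These conditions pass to subquotients. By (b), the functor $V\mapsto V_u\in\rr{MHM}(\bb A^1)$ is exact and sends $W_{j+1}(V[1])$ to $W_jV_u$. By (a), the $!$- and $*$-extensions of $V$ to $U\times\bb P^1$ also satisfy (b). So $\pr_{U!}V$ and $\pr_{U*}V$ are lisse and commute with restriction to fibers, and the rank of $V_u$ does not depend on $u$. The families of rank zero are those pulled back from $U$. From now on, we work in the Serre quotient by these.

The fiberwise convolution $V\star V'$ satisfies (b). This follows from (N3), because the external product is lisse near $\theta_1=\infty$ in the coordinates $(\theta_1,\theta_1+\theta_2)$. Its perverse cohomology objects are therefore shifted families, singular only along $\Sigma+\Sigma'$, and all but one of them have rank zero. This defines an exact tensor product $V\otimes V'$. The functors $V\mapsto V_u$ and $V\mapsto V_{\rr{dR}}=\pr_{U+}(V\otimes\cc E^\theta)$ are exact faithful tensor functors.

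An object $H$ of $\rr{EMHS}$ gives a \emph{constant} family $\pr_\theta^*H$. A variation $L$ on $U$ gives a family supported on $\theta=0$. A regular function $\varphi$ gives the family $\cc E^\varphi$, which is the constant sheaf on its graph.

\begin{lem}\label{lem:rankone}
A family of rank one has the form $H\otimes L\otimes\cc E^\varphi$, with $H$ monodromic. The category of families is Tannakian.
\end{lem}
\begin{proof}
Choose a simple representative. Its general fiber has a single singular point $\varphi(u)$, and the rational function $\varphi$ is regular by (a). After translation by $\varphi$, the module is lisse on $U'\times\bb G_m$ for a dense open $U'\subset U$, so it is generically an external product of some $L$ and $H$. By (b), $L$ extends to $U$. In particular, families of rank one are invertible, and rigidity follows from \cite[Prop.\,1.20]{DM}.
\end{proof}

We put $\rr H^i_{\rr c}(U,V)=\cc H^i\pr_{\theta!}V$ and $\rr H^i(U,V)=\cc H^i\pr_{\theta*}V$ in $\rr{EMHS}$. We let $\Hmid(U,V)$ be the image of $\rr H^1_{\rr c}$ in $\rr H^1$. The de Rham fibers of these objects are the corresponding de Rham cohomology groups of $V_{\rr{dR}}$. We call $V$ \emph{pure of weight $w$} if its fibers are. It is then represented by a complex such that $V[1]$ is pure of weight $w+1$, and so it is semisimple.

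\begin{lem}\label{lem:H0}
Let $V$ be a pure family.
\begin{enumerate}
\item We have $\rr H^2_{\rr c}(U,V)\simeq\rr H^0(U,V)(-1)$, and $\sum_kh(\rr H^0(U,\Sym^kV))T^k$ is rational.
\item Suppose that $V_{\rr{dR}}$ is irreducible, and let $\bar p$ be the mean of the exponents of $P(V)$, counted with multiplicity. For $k\ge1$, the object $\rr H^0(U,V^{\otimes k})$ is concentrated in Hodge degree $k\bar p$.
\end{enumerate}
\end{lem}
\begin{proof}
By adjunction, $\rr H^0$ and $\rr H^2_{\rr c}(1)$ are the largest constant subobject and quotient of $V$. They agree by semisimplicity. Put $E=\omega(V_u)$, and let $\cc G\subset\rr{GL}(E)$ be the Tannaka group of $V$, which is reductive. The constant families correspond to a normal, hence reductive, subgroup $G$, and $\rr H^0$ corresponds to taking $G$-invariants. The algebra $(\Sym E)^G$ is finitely generated, so its bigraded Hilbert series is rational.

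If $V_{\rr{dR}}$ is irreducible, then $\rr{End}(E)^G=\bb C$. Since $G$ acts trivially on $\rr{Lie}\,\cc G/\rr{Lie}\,G$, we get $\rr{Lie}\,\cc G\subset\rr{Lie}\,G+\bb C$. The operator defining the Hodge grading lies in $\rr{Lie}\,\cc G$. Write it as $X+c$ with $X\in\rr{Lie}\,G$. It acts on $(E^{\otimes k})^G$ by $kc$. If this space is nonzero, then $\rr{Lie}\,G$ contains no nonzero scalar. In that case $(\rr{Lie}\,G)^G=0$, so the trace vanishes on $\rr{Lie}\,G$, and $c=\bar p$.
\end{proof}

\section{The local structures of a family}\label{sec:local}

\subsection{Rescaled nearby cycles}
Fix $x\in D$ and a rational function $z$ with a simple zero at $x$. We consider families $V$ on a punctured neighborhood of $x$ on which $z$ is invertible. The critical values are Puiseux series in $z$. Choose $S_x$ as in the introduction. The critical values of a tensor product are sums of critical values of the factors, so $S_x$ also serves for every $\bb S_\lambda V$.

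Fix $\sigma\in\bb Q_{\ge0}\setminus S_x$ and an integer $N\geq1$ with $N\sigma\in\bb Z$. Put $\tau=z^{1/N}$, and let $\Gamma_\sigma$ be the $\bb C$-span of the $z^{-s}$ with $s\in\frac1N\bb Z$ and $s>\sigma$. For $\varphi\in\Gamma_\sigma$, pull $V$ back to the cover, take
\[
\eta=z^\sigma(\theta-\varphi)
\]
as the fiber coordinate, and put $\Psi^\varphi V=\psi_\tau V\in\rr{MHM}(\bb A^1_\eta)$.

We call $N$ \emph{admissible} for $V$ if the critical values are meromorphic in $\tau$ and, for every $\varphi$, the non-unipotent part of the nearby cycles is constant on $\bb A^1_\eta$. The singular points of the nearby cycles are finite limits of $\eta$ along critical values. So they are constant unless $\varphi$ is the \emph{$\sigma$-truncation} of a critical value, that is, the sum of its terms $z^{-s}$ with $s>\sigma$. By quasi-unipotence, every sufficiently divisible $N$ is admissible. If $\sigma>0$, the only possible finite limit is $0$, because $\sigma\notin S_x$. Thus $\Psi^\varphi V$ is monodromic for $\sigma>0$.

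The rank of $\Psi^\varphi V$ is its Euler characteristic on a large disc minus that at a general point. Both can be computed on a nearby fiber. Hence this rank is the total dimension of the vanishing cycles of $V_u$ at the critical values with $\sigma$-truncation $\varphi$.

The Galois group $\mu_N$ permutes $\Gamma_\sigma$, and $\zeta\in\mu_N$ multiplies $\eta$ by $\zeta^{N\sigma}$. Let $\cc T_\sigma$ be the tensor category of $\mu_N$-equivariant $\Gamma_\sigma$-graded objects of $\rr{EMHS}$ with finite support. We obtain an exact functor $\Psi=(\Psi^\varphi)_\varphi$ with values in $\cc T_\sigma$. Replacing an admissible $N$ by a multiple only inflates the group action.

\begin{prop}\label{prop:tensor}
The families for which $N$ is admissible are stable under tensor products, and $\Psi$ is a symmetric tensor functor on them.
\end{prop}
\begin{proof}
We work on the cover. Multiplying $\theta$ by $z^\sigma$ commutes with convolution, so we may assume $\sigma=0$. Translating the two factors by $\varphi$ and $\varphi'$ translates their convolution by $\varphi+\varphi'$. It thus suffices to construct a morphism $\psi_\tau V\otimes\psi_\tau V'\to\psi_\tau(V\otimes V')$ and to study the induced morphism
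\[
\bigoplus_\varphi\Psi^{-\varphi}V\otimes\Psi^\varphi V'\longrightarrow\Psi^0(V\otimes V').
\]
Here we may let $\varphi$ run over the polar parts of the critical values of $V'$, since the other terms are constant.

\medskip\noindent\textbf{Step 1: construction.}
The functors $i^*$ and $j^*$ commute with $\star$. So (N2), adjunction and multiplication of polynomials give
\[
\psi_\tau V\star\psi_\tau V'\to i^*\bigl(j_*(V\otimes\Log_r)\star j_*(V'\otimes\Log_r)\bigr)\to i^*j_*\bigl((V\star V')\otimes\Log_{2r}\bigr).
\]
Taking $\cc H^0$ for $r\gg0$ gives the morphism in $\rr{EMHS}$. On the underlying sheaves, it is the restriction to the unipotent parts of the K\"unneth morphism followed by $\add_!\,\rr R\psi\to\rr R\psi\,\add_!$. It is therefore compatible with associativity, commutativity and the action of $\mu_N$.

Let $F$ be the external product of $V$ and $V'$ over a small punctured disc $\Delta^*$, and put $\theta=\theta_1+\theta_2$. Let $\rr R\psi^\varphi$ denote the nearby cycles in the coordinates $(\tau,\theta_1+\varphi,\theta)$. By (N3), both assertions will follow if we show that
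\[
\beta_F\colon\bigoplus_\varphi\add_!\,\rr R\psi^\varphi F\longrightarrow\rr R\psi\,\add_!F
\]
has a constant cone.

\medskip\noindent\textbf{Step 2: the cone is constant.}
It is enough to prove this over each disc $\bb D=\{|\theta|<\rho\}$. Choose $\rho_0$ such that every critical value of $V'$ differs from its polar part by less than $\rho_0$ on $\Delta^*$. After shrinking $\Delta^*$, the open sets
\[
\Omega_\varphi=\{(\tau,\theta_1)\in\Delta^*\times\bb C:|\theta_1+\varphi(\tau)|<\rho+\rho_0\}
\]
are disjoint. Let $\Omega$ be their union and $Z$ its complement. Restriction followed by extension by zero gives a triangle $F_{\Omega\times\bb D}\to F\to F_{Z\times\bb D}$, and $\beta$ is a natural transformation.

In the coordinates attached to $\varphi$, the closure of $\Omega_\varphi\times\bb D$ is proper over $\Delta\times\bb D$, while the other $\Omega_{\varphi'}$ go to infinity as $\tau\to0$. By proper base change, $\beta$ is an isomorphism on $F_{\Omega\times\bb D}$.

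On $Z\times\bb D$, the point $\theta_2=\theta-\theta_1$ is never a critical value of $V'$. So $F$ is locally constant along the factor $\bb D$ there. Since $\bb D$ is contractible, $F_{Z\times\bb D}$ is pulled back from $\Delta^*\times\bb C$. The source and the target of $\beta$ on this complex are then both constant on $\bb D$. The claim follows.
\end{proof}

\subsection{The local models}
Let $\varphi$ be a finite sum of multiples of powers $z^{-s}$, with $s>\sigma$ rational. Let $e$ be its ramification index, $v=z^{1/e}$, and $c\in\bb Q/\bb Z$. We write $\El(\varphi,c)$ for the direct image of $v^c\cc E^\varphi$ under $v\mapsto z$. We use the same symbol for its formal connection, which is irreducible. In particular, $\El(0,c)=\cc K(z^c)$.

A \emph{$\sigma$-elementary} family is a finite direct sum
\[
V^{\rr{el}}=\bigoplus_iH_i\otimes\El(\varphi_i,c_i),
\]
where the $H_i$ are simple objects of $\rr{EMHS}$, required to be monodromic if $\sigma>0$. Sums of families $\El(\varphi,c)$ are the families that become sums of $\cc E^\varphi$ on a Kummer cover. Tensor products of pure objects of $\rr{EMHS}$ are semisimple. Hence $\sigma$-elementary families are stable under tensor products and Schur functors.

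\begin{prop}\label{prop:model}
There is a $\sigma$-elementary family $V^{\rr{el}}$, unique up to isomorphism, such that $\Psi V$ and $\Psi V^{\rr{el}}$ have the same semisimplification for sufficiently divisible $N$. The graded formal connection
\[
R_{x,\sigma}(V):=\bigoplus_i\omega(H_i)\otimes\El(\varphi_i,c_i)
\]
commutes with tensor products and Schur functors. Its exponential factors are the $\sigma$-truncations of the critical values, counted with the dimensions of the vanishing cycles.
\end{prop}
For $\sigma>0$, we keep only the Hodge grading of $\omega(H_i)$.
\begin{proof}
Fix an admissible $N$. A simple constituent of $\Psi V$ is induced from an object in a single degree $\varphi$, equivariant under the stabilizer $\mu_{N/e}$ of $\varphi$. Let $H$ be a simple subobject of the latter in $\rr{EMHS}$. Its isomorphism class is fixed by $\mu_{N/e}$, because either the action on $\eta$ is trivial or $H$ is monodromic. The group is cyclic and $\rr{End}(H)=\overline{\bb Q}$. By Clifford theory, the equivariant object is therefore $H$ with one of its $N/e$ equivariant structures, which differ by characters.

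Let $b$ be the exponent of $H$ if $\sigma>0$ and $H=H_0\otimes\cc K(\theta^b)[1]$, and let $b=0$ otherwise. On the cover, in the coordinate $\eta$ attached to $\varphi$, the family $H\otimes\El(\varphi,c)$ is the sum of $\tau^{N(c/e-\sigma b)}H$ and of terms whose nearby cycles are constant. So $N$ is admissible for it exactly when $N(c/e-\sigma b)\in\bb Z$. There are $N/e$ such values of $c$, and they give each equivariant structure once. This proves existence and uniqueness.

In a category with an exact tensor product, the semisimplification of a tensor product or of a Schur functor depends only on the semisimplifications of the arguments. By Proposition~\ref{prop:tensor}, the assignment $V\mapsto V^{\rr{el}}$ commutes with these operations. So does $R_{x,\sigma}$, because $\omega$ is a tensor functor. The last assertion is the computation of the rank of $\Psi^\varphi V$ made above.
\end{proof}

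Suppose that $\sigma=0$ and $Na\in\bb Z$. Then $\psi_z(z^{-a}V)$ is an isotypic component of $\Psi^0V$, so its class in $\rr{EMHS}$ is the sum of the $H_i$ with $\varphi_i=0$ and $c_i\equiv a$. Consequently,
\begin{equation}\label{eq:R0}
h\bigl(W_j\,\psi_z(z^{-a}V)\bigr)=W_jR_{x,0}[a]\qquad\text{for all }j\text{ and }a.
\end{equation}

\subsection{The regular part}
We apply \eqref{eq:sp} in families and put
\[
\Sp(V)=[\pr_{U!}V]-\sum_{0<b\le1}t^b\,[\psi_y(y^{-b}V)].
\]
This is an element of the Grothendieck group of variations on $U$, with scalars extended along $h\colon K(\rr{pt})\to\bb Z[t^{\bb Q}]$. It vanishes for families of rank zero, and $\Sp(H\otimes L)=h(H)[L]$. The invariants $P$, $\delta$, $\nu_{x,a}$ and $\chi_c$ of variations extend linearly, and $P(\Sp V)=P(V)$. We define
\[
\delta(V)=\delta(\Sp V).
\]

\begin{prop}\label{prop:delta}
The map $P+\varepsilon\delta$ has the properties stated in Theorem~\ref{thm:main}.3.
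\end{prop}
\begin{proof}
We use a form of Verdier specialization. Choose $N$ such that the $N$-th power of the monodromy of $V$ around $\theta=\infty$ is unipotent. Pull $V$ back to $U\times\bb G_{m,\tau}\times\bb A^1$, take $\eta=\tau^N\theta$ as the fiber coordinate, and put $V^{\rr{reg}}=\psi_\tau V$.

On $\eta\ne0$, this is the local system that $V$ defines near $\theta=\infty$. On $\eta=0$, it is $\pr_{U*}V$. So $V^{\rr{reg}}$ is a family with $\Sigma=U\times\{0\}$, and its formation commutes with restriction to each $u\in U$. Its fiber at $u$ is obtained by applying $\Psi^0$, with $\sigma=1$, to the constant family $V_u$. Step~1 in the proof of Proposition~\ref{prop:tensor} gives morphisms $V^{\rr{reg}}\otimes V'^{\,\rr{reg}}\to(V\otimes V')^{\rr{reg}}$. By that proposition, they are isomorphisms on fibers. Thus $V\mapsto V^{\rr{reg}}$ is an exact tensor functor.

Now apply Lemma~\ref{lem:NC} to the divisors $\tau=0$ and $\eta=\infty$ of $U\times\bb A^1_\tau\times\bb P^1_\eta$. Its third assertion gives $[\pr_{U!}V^{\rr{reg}}]=[\pr_{U!}V]$. Its first assertion gives
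\[
\psi_{1/\eta}(\eta^bV^{\rr{reg}})=\psi_\tau\bigl(\tau^{Nb}\psi_y(y^{-b}V)\bigr)=\psi_y(y^{-b}V),
\]
all three terms being zero if $Nb\notin\bb Z$. Hence $\Sp(V)=\Sp(V^{\rr{reg}})$.

We may therefore replace $V$ by the semisimplification of $V^{\rr{reg}}$, which has the form $\bigoplus_iH_i\otimes L_i$. For such a family, $P$ and $\delta$ record the ranks and the degrees of the graded parabolic bundle $\bigoplus_i\omega(H_i)\otimes\gr_FL_i$. This bundle commutes with tensor operations, and we conclude by the splitting principle.
\end{proof}

\section{The Euler characteristic}\label{sec:euler}

\subsection{A compactification}
Blow up $C\times\bb P^1$ at the points $(x,\infty)$, for $x\in D$, and then successively at nodes above them. We obtain a smooth surface $Y$. Near each $x$, the divisor $zy=0$ is a chain of curves $E_s$, indexed by $s=\rr{ord}(y)/\rr{ord}(z)\in[0,\infty]$. Here $E_0$ and $E_\infty$ are the strict transforms of $\{x\}\times\bb P^1$ and $C\times\{\infty\}$. Any finite set of positive rational numbers occurs among the indices for a suitable $Y$. We always require $S_x$ to occur, so that the closure of $\Sigma$ avoids the nodes.

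Let $s=l/m\in(0,\infty)$ be in lowest terms. The complement $E_s^\circ$ of the nodes in $E_s$ is a copy of $\bb G_m$ with coordinate $\xi=y^m/z^l$. The node $\xi=0$ lies on the side of the larger indices. For $a,b\in\bb Q$, put
\[
G_s(a,b)=\psi_{E_s^\circ}(z^{-a}y^{-b}V)\in K(E_s^\circ).
\]
Let $A_{s+}(a,b)$ and $A_{s-}(a,b)$ be the Hodge polynomials of its unipotent nearby cycles at $\xi=0$ and $\xi=\infty$, respectively. Set
\[
Z_s=\chi_c(E_s^\circ,G_s)+(1-t)A_{s+},\qquad J_s=A_{s+}-A_{s-}.
\]
These functions of $(a,b)$ are $\bb Z^2$-periodic and do not depend on $Y$. Since only finitely many monodromy eigenvalues occur, $A_{s\pm}$, $Z_s(\cdot,0)$ and $Z_s(0,\cdot)$ have finite support modulo integers.

If $s\notin S_x$, then $G_s$ is lisse on $\bb G_m$, hence a combination of Kummer twists of constant Hodge structures. In this case $Z_s=J_s=0$. If $s<s'$ are adjacent, then $A_{s+}=A_{s'-}$ by Lemma~\ref{lem:NC}. So $A_\sigma:=A_{\sigma\pm}$ is constant on each component of $(0,\infty)\setminus S_x$. The same is true of
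\begin{align*}
B_\sigma(a)&=\chi_c\bigl(\bb A^1_\theta,\psi_z(z^{-a}V)\bigr)+\sum_{0<s<\sigma}\bigl(Z_s(a,0)-(1-t)J_s(a,0)\bigr),\\
\Phi_\sigma(a)&=B_\sigma(a)-\sum_{0<b\le1}t^bA_\sigma(a,b).
\end{align*}
Using $J_s(a,1)=J_s(a,0)$, we find that the jump of $\Phi$ at $s\in S_x$ is
\begin{equation}\label{eq:jump}
\Phi_{s+}(a)-\Phi_{s-}(a)=Z_s(a,0)-\sum_{0\le b<1}t^bJ_s(a,b).
\end{equation}

\subsection{Comparison with the local models}

\begin{prop}\label{prop:compare}
For $\sigma\in\bb Q_{>0}\setminus S_x$, we have $\Phi_\sigma(a)=R_{x,\sigma}[a]$. Moreover, $\Phi_{0+}(a)=R_{x,0}[a]$ and $\Phi_\infty(a)=\nu_{x,a}(\Sp V)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:NC}, the term of index $s$ in $B_\sigma(a)$ is the contribution to $\psi_z(z^{-a}V)$ of $E_s^\circ$ together with its node $\xi=\infty$.

Choose $Y$ so that $\sigma$ is an index, and choose $N$ so that the nearby cycles in the coordinate $\eta=z^\sigma\theta$ are unipotent. Let $\cc P=\Psi^0V$, regarded as a $\mu_N$-equivariant mixed Hodge module. We claim that $\Phi_\sigma(a)$ is the value at $\cc P$ of an additive function that does not depend on $V$.

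Let $\varrho$ be the quotient map by $\mu_N$ from the chart $(\tau,\eta)$ to a surface $Y_\sigma$. Near $x$, the complement in $Y$ of the curves $E_s$ with $s>\sigma$ is a toric resolution of $Y_\sigma$. This identifies $E_\sigma^\circ$ with $\bb G_{m,\eta}/\mu_N$. By proper base change,
\[
B_\sigma(a)=\chi_c\bigl(\bb A^1_\eta/\mu_N,\psi_z(z^{-a}V)\bigr).
\]
Moreover, $A_\sigma(a,b)$ is determined by the restriction of $\psi_z(z^{-a}y^{-b}V)$ to $E_\sigma^\circ$. As $\varrho$ is finite, we have
\[
\psi_z(z^{-a}y^{-b}V)=\bigl(\varrho_*\psi_\tau(\tau^{-N(a+\sigma b)}\eta^bV)\bigr)^{\mu_N},
\]
where we restrict to $\eta\ne0$ if $b\neq0$. The inner term vanishes if $N(a+\sigma b)\notin\bb Z$. Otherwise, it is the tensor product of $\cc P$ with an equivariant local system of rank one that does not depend on $V$. This proves the claim.

Suppose that $V=z^c\,\pr_\theta^*H$ for some mixed Hodge module $H$ on $\bb A^1$. Then all $Z_s$ and $J_s$ vanish. By \eqref{eq:sp}, $\Phi_\sigma(a)$ is $h(H)$ if $a\equiv c$ and $0$ otherwise. Taking $H$ constant, we obtain every simple constant equivariant module $\cc P$, so our additive function vanishes on these. Hence $\Phi_\sigma(a)$ depends only on the degree zero part of the class of $\Psi V$ in $\cc T_\sigma$. We may thus replace $V$ by the sum of the terms of $V^{\rr{el}}$ with $\varphi_i=0$. For these terms, the first assertion has just been proved.

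The equality $\Phi_{0+}(a)=h(\psi_z(z^{-a}V))=R_{x,0}[a]$ follows from Lemma~\ref{lem:NC}.1, \eqref{eq:sp} and \eqref{eq:R0}. Finally, proper base change along $Y\to C$ gives $B_\infty(a)=\nu_{x,a}(\pr_{U!}V)$, since the node on $E_\infty$ contributes zero by Lemma~\ref{lem:NC}.3. Also $A_\infty(a,b)=\nu_{x,a}(\psi_y(y^{-b}V))$ by Lemma~\ref{lem:NC}.1. This gives the last equality.
\end{proof}

The graded multiplicity of $\El(\varphi,c)$ in $R_{x,\sigma}(V)$ is $R_{x,\sigma}(V\otimes\El(-\varphi,-c))[0]$, and only truncations of critical values occur. The proposition therefore shows that $R_{x,\sigma}(V)$, with its Hodge grading, is constant on each component of $[0,\infty)\setminus S_x$.

\subsection{Kummer twists}

\begin{lem}\label{lem:flow}
For $s\in S_x$, we have
\[
\sum_{0<b\le1}t^bZ_s(0,b)=\frac{1-t}{1-t^{1/s}}\sum_{0<a\le1}t^{a/s}\bigl(R_{x,s+}[a]-R_{x,s-}[a]\bigr).
\]
\end{lem}
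\begin{proof}
For $G\in K(\bb G_{m,\xi})$ and $\lambda\in\bb Q$, put
\[
Z(\lambda)=\chi_c(\bb G_m,\xi^\lambda G)+(1-t)\,h(\psi_\xi(\xi^\lambda G)).
\]
We claim that $Z$ is a right-continuous step function, with jump
\[
(1-t)\bigl(h(\psi_\xi(\xi^\lambda G))-h(\psi_{1/\xi}(\xi^\lambda G))\bigr)
\]
at $\lambda$. This is clear if $G$ has finite support. So we may assume that $G$ is the extension by zero of a polarizable variation $L$ on an open subset. The twist does not change $P(L)$, $\delta(L)$, or the local terms at the points of $\bb G_m$. By \eqref{eq:RR}, up to a constant,
\[
Z(\lambda)=-(1-t)\sum_{0<c\le1}\Bigl(\{c+\lambda\}\,\nu_{0,c}(L)+(1-\{\lambda-c\})\,\nu_{\infty,c}(L)\Bigr).
\]
The linear terms in $\lambda$ cancel, because $\sum_c\nu_{0,c}=\sum_c\nu_{\infty,c}$. The claim follows.

Fix a rational number $c>0$. We have $G_s(l\lambda,c-m\lambda)=\xi^\lambda G_s(0,c)$. Letting $\lambda$ run from $0$ to $c/m$, we obtain
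\[
Z_s(0,c)=Z_s(sc,0)-(1-t)\sum_{\substack{a>0,\ b\ge0\\ a/s+b=c}}J_s(a,b).
\]
Multiply by $t^c$ and sum over all $c>0$, as Puiseux series in $t$. By periodicity, the result is
\[
\frac1{1-t}\sum_{0<b\le1}t^bZ_s(0,b)=\frac1{1-t^{1/s}}\sum_{0<a\le1}t^{a/s}\Bigl(Z_s(a,0)-\sum_{0\le b<1}t^bJ_s(a,b)\Bigr).
\]
We conclude by \eqref{eq:jump} and Proposition~\ref{prop:compare}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\noindent\textbf{1.} Apply \eqref{eq:sp} to $\pr_{\theta!}V$. We compute its nearby cycles at $y=0$ by proper base change along $Y\to\bb P^1$, with $V$ extended by zero over $D$. The fiber $y=0$ is the disjoint union of $U\times\{\infty\}$, of the sets $E_s^\circ\cup\{\xi=0\}$, and of the nodes lying on the curves $E_0$. By Lemma~\ref{lem:NC}, the sets of the second kind contribute $Z_s(0,b)$, and those of the third kind contribute zero. Hence
\[
\chi_c(U,V)=\chi_c(U,\Sp V)-\sum_{x\in D}\sum_{s\in S_x}\sum_{0<b\le1}t^bZ_s(0,b).
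\]
The first term is given by \eqref{eq:RR}, with $\nu_{x,a}(\Sp V)=R_{x,\infty}[a]$ by Proposition~\ref{prop:compare}. The other terms are given by Lemma~\ref{lem:flow}.

\medskip\noindent\textbf{2.} The weights of $\rr H^1_{\rr c}$ are at most $w+1$, and those of $\rr H^1$ are at least $w+1$. So $\Hmid$ is pure. Since $U$ is affine, $\rr H^0_{\rr c}=0$, and (N1) gives an exact sequence
\begin{equation}\label{eq:les}
0\to\rr H^0(U,V)\to\bigoplus_{x\in D}\ker(\rr N\mid\psi_zV)\to\rr H^1_{\rr c}(U,V)\to\Hmid(U,V)\to0 .
\end{equation}
By the properties of the monodromy filtration, $\rr N\colon W_w\psi_zV\to(W_{w-2}\psi_zV)(-1)$ is surjective with kernel $\ker\rr N$. In particular, $\Hmid=\gr^W_{w+1}\rr H^1_{\rr c}$. The formula now follows from \eqref{eq:R0} and Lemma~\ref{lem:H0}.1.

\medskip\noindent\textbf{3.} This is contained in Propositions~\ref{prop:model} and~\ref{prop:delta}.

\medskip\noindent\textbf{4.} We apply the first two formulas to $\Sym^kV$ and consider each term. The term $\rr H^0$ has a rational generating series by Lemma~\ref{lem:H0}.1. The generating series of $P+\varepsilon\delta$ is $\prod_j\bigl(1-(1+\varepsilon\mu_j)t^{p_j}T\bigr)^{-1}$.

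Let $R$ be one of the finitely many local models of $V$. On a cover of some degree $N$, it becomes a sum of homogeneous lines $\cc E^{\varphi_1},\dots,\cc E^{\varphi_r}$. The horizontal sections of $\Sym R$ on this cover form the algebra of the monoid
\[
\Bigl\{I\in\bb N^r\ \Big|\ \sum_iI_i\varphi_i=0\Bigr\},
\]
which is finitely generated by Gordan's lemma. The series $\sum_k(\Sym^kR)[a]T^k$ vanishes unless $Na\in\bb Z$. In that case, it is the Hilbert series of an isotypic component of this algebra under $\mu_N$. This component is a finite module over the finitely generated algebra of invariants, so the series is rational.

For $R=R_{x,0}$, let $w_i$ be the weights of the lines. The terms $W_{kw}$ are treated in the same way, after adding the inequality $\sum_iI_i(w_i-w)\le0$ to the definition of the monoid. The terms $W_{kw-2}$ come from a graded $\mu_N$-stable ideal in the algebra of this smaller monoid. \qed

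\section{Calculation of Hodge numbers}\label{sec:calc}

In this section, $z$ is the global coordinate of $\bb G_m$ or $\bb A^1$, and the local coordinate at $\infty$ is $1/z$. We use $v=z^{1/e}$ in the notation $\El(\varphi,c)$, also at $\infty$.

We need two elementary facts about $\El(\varphi,c)=z^{c/e}\El(\varphi,0)$. Its determinant is the product of an exponential and $\cc K(z^{c+(e-1)/2})$. The Galois group permutes the monomials of $\Sym^r\El(\varphi,0)$ by cyclic shifts, so the regular part of $\Sym^r\El(\varphi,c)$ is
\begin{equation}\label{eq:orbits}
\bigoplus_O\ \bigoplus_{0\le l<|O|}\cc K\bigl(z^{rc/e+l/|O|}\bigr),
\end{equation}
where $O$ runs over the orbits of those $I\in\bb N^e$ with $|I|=r$ and $\sum_lI_l\varphi(\zeta_e^lv)=0$.

\subsection{The case of hypergeometric moments}
On $\bb G_m^{n+m}$, put
\[
\pi=\prod_ix_i\Big/\prod_jy_j,\qquad f=\sum_ix_i-\sum_jy_j,\qquad\cc K=\cc K\Bigl(\prod_ix_i^{\alpha_i}\prod_jy_j^{-\beta_j}\Bigr).
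\]
We define $\Hyp=\cc H^{w+1}((\pi,f)_!\cc K)[-1]$. In the coordinates $v=z^{1/d}$ and $\theta/v$, it is the external product of a Kummer sheaf and its fiber at $1$, by homogeneity. So it is a family on $\bb G_m$ whose critical values are multiples of $z^{1/d}$. We take $S_0=\varnothing$ and $S_\infty=\{1/d\}$.

By \cite[Thm.\,5.3.1 and \S3.2]{Katz}, the other perverse cohomology objects have rank zero, and $\Hyp_{\rr{dR}}$ is a hypergeometric connection of rank $n$, irreducible and irregular. Thus $\Hyp$ is a simple family. It is pure of weight $w$ by \cite[\S3.1.3]{QX}.

\begin{lem}\label{lem:homog}
Let $V$ be a family on $\bb G_m$ with $S_0=\varnothing$ and $S_\infty=\{1/d\}$. Let $\rho_0(\gamma)$ and $\rho_\infty(\gamma)$ be the graded multiplicities of $\cc K(z^\gamma)$ in $R_{0,0}$ and $R_{\infty,0}$. Then
\[
-\chi_c(\bb G_m,V)=\frac{1-t}{1-t^d}\sum_{\gamma\in\bb Q/\bb Z}\bigl(t^{d\{-\gamma\}}\rho_0(\gamma)-t^{d-d\{\gamma\}}\rho_\infty(\gamma)\bigr).
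\]
\end{lem}
\begin{proof}
Simple variations on $\bb G_m$ are Kummer twists of constant ones. By Proposition~\ref{prop:compare}, we get $\Sp V=\sum_\gamma\rho_0(\gamma)[\cc K(z^\gamma)]$. So $\delta(V)=0$ and $R_{\infty,\infty}[-\gamma]=\rho_0(\gamma)$. Theorem~\ref{thm:main}.1 gives
\[
-\chi_c(\bb G_m,V)=(1-t)\rho_0(0)+\frac{1-t}{1-t^d}\sum_\gamma t^{d-d\{\gamma\}}\bigl(\rho_0(\gamma)-\rho_\infty(\gamma)\bigr).
\]
It remains to combine the two terms involving $\rho_0(0)$.
\end{proof}

\begin{prop}\label{prop:hyplocal}
Let a triple $(p,\ell,\gamma)$ stand for $\cc K(z^\gamma)$ placed in Hodge degree $p$ and weight $w+\ell$. Then
\[
R_{0,0}(\Hyp)=\bigoplus_i\mathbf a_i,\qquad R_{\infty,0}(\Hyp)=\bigoplus_j\mathbf b_j\ \oplus\ \El(c_0z^{1/d},\kappa)
\]
for some $c_0\ne0$. The last summand has Hodge degree $w/2$ and weight $w$.
\end{prop}
\begin{proof}
By \eqref{eq:sp}, the extension by zero of $\cc K(\theta^b)[1]$ has Hodge polynomial $t^{\{-b\}}$. The K\"unneth formula on $\bb G_m^{n+m}$ then gives $-\chi_c(\bb G_m,z^{-c}\Hyp)=t^{\epsilon(c)}$. By Lemma~\ref{lem:homog},
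\[
t^{\epsilon(c)}=\frac{1-t}{1-t^d}\sum_\gamma\bigl(t^{d\{c-\gamma\}}\rho_0(\gamma)-t^{d-d\{\gamma-c\}}\rho_\infty(\gamma)\bigr)\qquad\text{for all }c\in\bb Q.
\]
After division by $t^{dc}$, both sides are step functions of $c$. Let $\mu$ and $\mu'$ be the numbers of parameters $\alpha_i$ and $\beta_j$ congruent to $c$. Comparing the value at $c$ with the left limit, and then with the right limit, we find
\[
(t-1)\rho_0(c)=(t^\mu-1)\,t^{\epsilon(c)},\qquad(t-1)\rho_\infty(c)=(t^{\mu'}-1)\,t^{\epsilon(c)}.
\]
This gives the exponents and the Hodge degrees of the regular parts.

The family $z^{-c}\Hyp$ is simple and not constant, so its $\rr H^0$ and $\rr H^2_{\rr c}$ vanish and its $\rr H^1_{\rr c}$ has rank one. By \eqref{eq:les}, $\rr N$ has at most one Jordan block at $0$ and at $\infty$. A block of size $\mu$ has weights $w-\mu+1,w-\mu+3,\dots,w+\mu-1$, and $\rr N$ lowers the Hodge degree by one. This gives the weights of the regular parts.

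The rest of $R_{\infty,0}$ has rank $d$, and its exponential factors are nonzero multiples of $z^{1/d}$. So it is a single $\El(c_0z^{1/d},\kappa_*)$, in some Hodge degree $p_*$ and weight $w_*$. By Lemma~\ref{lem:rankone}, the local models of $\det\Hyp$ at $0$ and $\infty$ have the same Hodge degree, weight and Kummer factor. They are the determinants of $R_{0,0}$ and $R_{\infty,0}$.

Put $\Xi=\sum_{i,j}\{\beta_j-\alpha_i\}$. The Hodge degrees of the $\mathbf a_i$ add up to $\binom n2+\Xi=n\bar p$, because each unordered pair of indices contributes $1$. Likewise, those of the $\mathbf b_j$ add up to $\binom m2+\Xi$. Therefore
\[
dp_*=\binom n2-\binom m2=\frac{dw}2,\qquad dw_*=nw-mw,\qquad\sum_i\alpha_i\equiv\sum_j\beta_j+\kappa_*+\frac{d-1}2\pmod{\bb Z},
\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
By Proposition~\ref{prop:hyplocal}, Theorem~\ref{thm:main}.3 and \eqref{eq:orbits}, the regular parts of the local models of $\Sym^k\Hyp$ at $0$ and $\infty$ are listed by $\cc A_k$ and $\cc B_k$. The weight of a triple is now $kw+\ell$. Insert Lemma~\ref{lem:homog} in Theorem~\ref{thm:main}.2. The term $\rr H^0$ is given by Lemma~\ref{lem:H0}.2.
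\end{proof}

The same argument, with $\Sym^k$ replaced by $\bb S_\lambda$, gives the Hodge numbers of every other moment of $\Hyp$.

\subsection{The case of Kloosterman moments}
\begin{proof}[Proof of Corollary~\ref{cor:Kl}]
Take $n+1$ parameters $\alpha_i=0$ and no $\beta_j$, so that $d=n+1$, $w=n$ and $\kappa=-n/2$. By the K\"unneth formula, $\rr H^1_{\rr c}(\bb G_m,\Sym^k\Hyp)$ is the object considered in \cite{FSY} and \cite[\S3.3]{Qin}. Its quotient of weight $nk+1$, which is our $\Hmid$, is the Hodge realization of $\rr M^k_{n+1}(\Kl)$. This is a classical rational Hodge structure, so it satisfies Hodge symmetry. We have $b_0=0$, because $\Sym^k\Kl_{n+1}$ is irreducible \cite[Prop.\,2.7]{FSY}.

We have $\mathbf a_i=(i,2i-n,0)$ for $0\le i\le n$. So $P_k=\sum_{\cc A_k}t^p$ is the coefficient of $T^k$ in $\prod_{i=0}^n(1-t^iT)^{-1}$, and it is symmetric about $nk/2$. The part of the second sum in Theorem~\ref{thm:hyp} coming from $\cc A_k$ is the truncation of $(1-t)P_k$ in degrees $\le nk/2$. By the symmetry of $P_k$, it agrees with $(1-t)P_k$ in degrees $\le(nk+1)/2$. In these degrees, the total contribution of $\cc A_k$ is thus
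\[
\frac{(1-t)P_k}{1-t^{n+1}}-(1-t)P_k=\frac{(1-t)\,t^{n+1}P_k}{1-t^{n+1}}.
\]

An orbit $O$ with stabilizer of order $u$ contributes to $\cc B_k$ the triples $(nk/2,0,\gamma)$ with $(n+1)\gamma=lu-nk/2$ and $0\le l<|O|$. If $nk$ is even, such a triple affects the degrees $\le(nk+1)/2$ only when $\gamma\in\bb Z$. If $nk$ is odd, it does so only when $(n+1)\gamma\equiv-\frac12\pmod{n+1}$. In both cases, the condition is $lu\equiv\lfloor nk/2\rfloor\pmod{n+1}$ and the contribution is $-t^{\lceil nk/2\rceil}$. There is one such $l$ if $u$ divides $\lfloor nk/2\rfloor$, and none otherwise.
\end{proof}

\subsection{The case of Airy moments}
The family $\Ai_f$ is the direct image of $\overline{\bb Q}[1]$ under the finite map $(z,x)\mapsto(z,f(x)-zx)$. It is pure of weight $1$ and has rank $n$. Its connection is a Fourier transform of $\cc E^f$, hence irreducible. Its $n$ critical values at $\infty$ are conjugate, and $\varphi$ has degree $n+1$. We take $S_\infty=\{1/n,2/n,\dots,(n+1)/n\}$.

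\begin{proof}[Proof of Theorem~\ref{thm:Ai}]
By \eqref{eq:sp}, we have $P(\Ai_f)=t_1+\dots+t_1^n$. Hence
\[
P_k:=P(\Sym^k\Ai_f)=t_1^k\prod_{j=1}^k\frac{1-t_1^{\,n-1+j}}{1-t_1^{\,j}}.
\]
Polarizable variations on $\bb A^1$ are constant. So $\delta=0$, and $R_{\infty,\infty}$ is a trivial connection.

For $\sigma<(n+1)/n$, the truncation $\varphi_\sigma$ has ramification index $n$. Thus $R_{\infty,\sigma}(\Ai_f)$ is a single $\El(\varphi_\sigma,c)$. By Lemma~\ref{lem:rankone}, $\det\Ai_f$ is a constant family of Hodge degree $n/2$ and weight $n$, tensored with an exponential. So this summand has Hodge degree $\frac12$ and $c\equiv(n-1)/2$. For $\sigma=0$, its weight is $1$.

By \eqref{eq:orbits}, for $0<\sigma<(n+1)/n$ the regular part of $R_{\infty,\sigma}(\Sym^k\Ai_f)$ comes from the orbits with $e_O<n\sigma$. For $\sigma=0$, it comes from those with $e_O=0$. It lies in Hodge degree $k/2$. In the coordinate $1/z$, the exponents in $(0,1]$ attached to $O$ are $a=(c_O+l)/|O|$, for $0\le l<|O|$. Summing over them gives
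\[
\frac{1-t}{1-t^{n/e}}\sum_at^{an/e}=\lambda_O(e).
\]
Theorem~\ref{thm:main}.1 now reads
\[
-\chi_c(\bb A^1,\Sym^k\Ai_f)=-tP_k+\frac{(1-t)\,t_1^n}{1-t_1^n}P_k-t^{k/2}\sum_{e_O\le n}\lambda_O(n+1)+t^{k/2}\sum_{0<e_O\le n}\lambda_O(e_O).
\]
The first two terms add up to $t_1^n(1-t_1)P_k/(1-t_1^n)$. The local term of Theorem~\ref{thm:main}.2 is $t^{k/2}$ times the number of orbits with $e_O=0$ and $c_O=1$, which accounts for the terms $\lambda_O(0)$. The orbits with $e_O=n+1$ contribute zero to the stated formula. Lemma~\ref{lem:H0}.2, with $\bar p=\frac12$, gives the term in $b_0$.
\end{proof}

\subsection{The case of a surface}
Consider the family $V=\cc E^{x^2}\oplus\cc E^{2xy}\oplus\cc E^{y^2}$ on $\bb A^2$, which is pure of weight $0$. The cohomology of $\Sym^kV$ is the direct sum of the $\rr H^*_{\rr c}(\bb A^2,ax^2+2bxy+cy^2)$ over the $(a,b,c)\in\bb N^3$ with $a+b+c=k$.

\begin{prop}\label{prop:surface}
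Neither $\sum_k\chi_c(\bb A^2,\Sym^kV)T^k$ nor $\sum_kh(\rr H^2_{\rr{mid}}(\bb A^2,\Sym^kV))T^k$ is rational.
\end{prop}
\begin{proof}
Let $k\ge1$. Diagonalize the quadratic form and use the K\"unneth formula. A non-degenerate form has cohomology only in degree $2$, where $\rr H^2_{\rr c}=\rr H^2_{\rr{mid}}$ has Hodge polynomial $t$. A form of rank one has compactly supported cohomology only in degree $3$, with Hodge polynomial $t^{3/2}$. Let $c_k$ be the number of triples with $b^2=ac$. The two coefficients of $T^k$ are then
\[
\binom{k+2}2t-c_k\,(t+t^{3/2})\qquad\text{and}\qquad\binom{k+2}2t-c_k\,t.
\]
The degenerate triples are the multiples of $(u^2,uv,v^2)$ with $u,v\ge0$ coprime. So $c_k$ is the number of such pairs for which $u^2+uv+v^2$ divides $k$. This number is unbounded, and it is $o(k)$ by the divisor bound. If $\sum_kc_kT^k$ were rational, the integer sequence $c_k$ would be eventually quasi-polynomial, by the theorems of Fatou and Kronecker. But an unbounded quasi-polynomial is not $o(k)$.
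\end{proof}

\end{document}
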